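\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal Private Graph Optimization\\ using Input Perturbation and Sparse Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study graph optimization with a public topology and private edge weights, where one individual may change every weight by one (the $\ell_\infty$ neighboring relation). For minimum spanning trees, Pagh et al.\ (PODS~'25) showed that perturbing the weights and releasing only the optimal tree gives error $\tilde O(n^{3/2})$. Their proof relies on the greedy algorithm. For minimum-weight perfect matching in dense graphs, the best previous bound we know of is $\tilde O(n^2)$.

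We show that the same mechanism is private for every linear optimization problem over a polytope in the unit cube, with noise proportional to the square root of the number of independent constraints that can be tight at a positive point. For perfect matchings in general graphs with $n$ vertices and $m\ge 2n$ edges, one call to a non-private solver gives $(\eps,\delta)$-differential privacy and expected error
\[
O\big(n^{3/2}\log(m/n)\sqrt{\log(1/\delta)}/\eps\big).
\]
We prove that this is optimal up to a constant factor, at every density and for a wide range of $\delta$. The upper bound also covers arborescences, shortest paths and matroid intersection. For maximum-weight matching, the mechanism is within one logarithmic factor of optimal on every graph.
\end{abstract}

\section{Introduction}

Assignments, spanning structures and routes are all found by minimizing a linear function of the edge weights of a graph. When the weights are estimated from personal data, publishing the optimum may disclose that data. Often every weight is computed from the same records, so a single record moves all of them at once.

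The simplest protection is \emph{input perturbation}: add independent noise to the weights and run an existing solver. The usual analysis makes the whole noisy weight vector private, which needs noise of order $\sqrt m$ on each of the $m$ edges. This seems wasteful when only about $n$ edges are published. We ask how little noise suffices, and whether any other algorithm does better.

\emph{Examples.} The costs of assigning clinics to regions may all be averages over one table of patient journeys. The edge scores of a tree-structured statistical model all come from one sample. In both cases the graph is dense and the desired output is sparse.

\paragraph{Problem Setting}
We work in the edge-weight model of Sealfon~\cite{Sea16}. A graph $(V,E)$ with $n$ vertices and $m$ edges is public, and the weights $w\in\R^E$ are private. Unless stated otherwise, $w$ and $w'$ are neighbors if $\|w-w'\|_\infty\le1$. An algorithm must return a feasible solution under $(\eps,\delta)$-differential privacy (DP). Its error is the weight of that solution minus the optimal weight. Our main example is \textsc{Minimum-Weight Perfect Matching} (\textbf{MWPM}), and our point of comparison is \textsc{Minimum Spanning Tree} (\textbf{MST}). Throughout, $0<\eps\le1$, $0<\delta\le 1/e$, and
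\[
\kappa:=\sqrt{\ln(1/\delta)}/\eps .
\]

\subsection{Our Contributions}

Imola, Pagh and Retschmeier~\cite{IPR26} showed that input perturbation is optimal for MST and MWPM under the $\ell_1$ relation, where approximate DP gives no advantage over pure DP. They contrast this with the $\ell_\infty$ relation, where approximate DP saves a factor of about $\sqrt n$ for MST~\cite{HT25,PRWZ25}. We show that this saving is a general phenomenon, and that input perturbation attains it.

Our main result, Theorem~\ref{thm:main}, applies to any polytope $K\subseteq[0,1]^E$ and any neighboring relation. Let $d$ be the largest number of linearly independent constraints of $K$ that are tight at a point with all coordinates positive. Then \emph{Gumbel noise can be calibrated as if there were only $d$ edges}. We have $d=O(n)$ for matchings, arborescences and paths, however dense the graph is. For MWPM this determines the optimal error.

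\begin{theorem}\label{thm:intro}
Let $m\ge2n$ and $\delta\ge e^{-n}$. Perturb each weight by independent Gumbel noise of a suitable scale $O(\kappa\sqrt n)$, and release a minimum-weight perfect matching of the perturbed graph. This is $(\eps,\delta)$-DP and has expected error $O(\kappa\, n^{3/2}\log(m/n))$ on every graph with a perfect matching.

If $e^{-n/2000}\le\delta\le\min\{\eps^4,e^{-16}\}$, then on a disjoint union of copies of $K_{q,q}$, where $q=2m/n$, every $(\eps,\delta)$-DP algorithm has worst-case expected error $\Omega(\kappa\, n^{3/2}\log(m/n))$.
\end{theorem}

On dense graphs this improves the generic bounds by a factor $\tilde\Omega(\sqrt n)$. The lower bound also applies to MST, where it closes the $\sqrt{\log(1/\delta)}$ gap in~\cite{PRWZ25}.

We also go beyond worst-case graphs. On every graph with matching number $\nu$, the optimal error for maximum-weight matching is $\kappa\nu^{3/2}$ up to a factor $O(\log m)$. The same holds for common independent sets of any two matroids. Table~\ref{tab} collects the bounds.

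\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|lll}
\textbf{Problem}&\textbf{Error bound}&\textbf{Reference}&\textbf{Graph type}\\\hline
MST&$O(\kappa n^{3/2}\log n)$&\cite{PRWZ25}&Any\\
&$\Omega(\eps^{-1}n^{3/2}\log n)$&\cite{PRWZ25}&Complete\\
&$\Omega(\kappa n^{3/2}\log n)$&Corollary~\ref{cor:worst}&Complete\\\hline
MWPM&$O(\kappa n\sqrt{m\log n})$&Gaussian mechanism&Any\\
&$O(\eps^{-1}n^2\log n)$&Exponential mechanism&Any\\
&$O(\kappa n^{3/2}\log(m/n))$&Corollary~\ref{cor:upper}&Any\\
&$\Omega(\kappa n^{3/2}\log(m/n))$&Corollary~\ref{cor:worst}&Worst-case\\\hline
Arborescence&$O(\kappa n^{3/2}\log(m/n))$&Corollary~\ref{cor:upper}&Any\\
&$\Omega(\kappa n^{3/2}\log n)$&Corollary~\ref{cor:worst}&Complete\\\hline
Max-weight matching&$O(\kappa\nu^{3/2}\log(em/\nu))$&Corollary~\ref{cor:upper}&Any\\
&$\Omega(\kappa\nu^{3/2})$&Corollary~\ref{cor:every}&Any\\\hline
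\end{tabular}
\caption{Expected error under the $\ell_\infty$ relation for $m\ge2n$. The ranges of $\delta$ are given in the cited statements.}
\label{tab}
\end{table}

\paragraph{Techniques}
The privacy proof for MST identifies input perturbation with a run of Kruskal's algorithm that makes $n-1$ private selections~\cite{PRWZ25}. Matchings have no such greedy description, so we avoid composition altogether.

We attach to each noisy weight vector a canonical certificate of optimality. It records the exact weights of at most $d$ edges and a lower bound on each remaining weight. All weight vectors consistent with a certificate receive that same certificate. The distribution of the certificate therefore has an explicit density.

With Gumbel noise, the unrecorded edges contribute to this density an exponential of a \emph{linear} function of the rates $e^{-w_e/b}$, where $b$ is the noise scale. In a R\'enyi divergence, these contributions combine into those of a third input, whose density integrates to one. Only the $d$ recorded edges incur a privacy cost. The algorithm itself never computes the certificate.

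Our lower bounds adapt tracing attacks. We show that, for suitable symmetric random weights, a private algorithm must choose many edges of positive weight. The optimum consists of strongly negative edges.

\subsection{Related Work}

\paragraph{Edge-weight private graph optimization.}
Sealfon~\cite{Sea16} analyzed input perturbation under the $\ell_1$ relation, and~\cite{IPR26} gave matching lower bounds. Hlad\'ik and T\v etek~\cite{HT25} obtained near-optimal pure-DP bounds for MST on every topology, and suggested matchings and approximate DP as next steps. The mechanism we use is that of Pagh, Retschmeier, Wu and Zhang~\cite{PRWZ25}, whose analysis covers a single matroid. The analysis for general polytopes is our contribution. Releasing optimal values, such as distances, is a different problem; see~\cite{FLZ26} for recent progress.

\paragraph{Private selection and linear programming.}
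The exponential mechanism~\cite{MT07} applies to every finite family of solutions. One-shot noise for top-$k$ selection was analyzed in~\cite{DR19,QSZ21}. Hsu et al.~\cite{HRRU14} initiated the study of linear programs with private coefficients.

\paragraph{Small bases.}
Our certificates are a weighted form of the bases used in geometric random sampling and LP-type problems~\cite{CS89,SW92,GW01}, where lexicographic tie-breaking is standard. Lemma~\ref{lem:density} is an elementary analogue of the likelihood formula for stopping sets of Poisson processes~\cite{Zuy99}. Counting tight constraints with chains and laminar families is familiar from iterative rounding~\cite{LRS11}.

\paragraph{Tracing attacks.}
Section~\ref{sec:lower} follows the fingerprinting method~\cite{BUV14,DSSUV15}. Steinke and Ullman introduced the use of group privacy to gain a factor $\sqrt{\log(1/\delta)}$~\cite{SU16}. They also proved the top-$k$ lower bound~\cite{SU17} on which~\cite{PRWZ25} builds.

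\section{Preliminaries}

Inequalities between vectors are coordinatewise. For $A\subseteq E$, we write $v_A$ for the restriction of $v$ to $A$ and $v(A)$ for $\sum_{e\in A}v_e$.

\paragraph{Polytopes}
A problem is a nonempty polytope $K\subseteq[0,1]^E$, usually the convex hull of the indicator vectors of the feasible solutions. The function $\opt(w)=\min_{x\in K}\ip wx$ is concave and nondecreasing. Maximization is handled by negating $w$. Coordinates that vanish on all of $K$ are deleted, so $K$ contains a point that is \emph{positive} in every coordinate.

\begin{definition}[Constraint rank]
The \emph{constraint rank} of $K$ is the maximum of $m-\dim F$ over the faces $F$ of $K$ that contain a positive point.
\end{definition}

Suppose $K=\{x\ge0:Ax\le c\}$ and $x$ lies in the relative interior of such a face. Then $x$ is positive, and $m-\dim F$ is the rank of the rows of $A$ that are tight at $x$.

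\paragraph{Differential Privacy}
Fix a symmetric neighboring relation $\sim$ on $\R^E$. An algorithm $\cA$ is $(\eps,\delta)$-DP if $\Pr[\cA(w)\in O]\le e^\eps\Pr[\cA(w')\in O]+\delta$ for all $w\sim w'$ and all events $O$. Inputs joined by a chain of $a$ neighboring steps satisfy the same inequality with parameters $(a\eps,ae^{a\eps}\delta)$. This is called group privacy.

For $\alpha>1$, the R\'enyi divergence of two densities is $D_\alpha(f\|g)=\frac1{\alpha-1}\ln\int f^\alpha g^{1-\alpha}$. If it is at most $\rho$ for the outputs on all neighboring inputs, then the algorithm is $(\rho+\frac{\ln(1/\delta)}{\alpha-1},\delta)$-DP~\cite{Mir17}.

Our upper bounds depend on the relation only through
\[
\Lambda(s):=\sup\{\|(w-w')_A\|_2: w\sim w',\ |A|\le s\},
\]
which we assume positive and finite for $s\ge1$. The $\ell_p$ relation with $2\le p\le\infty$ has $\Lambda(s)\le s^{1/2-1/p}$.

\paragraph{Gumbel Perturbation}
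The \emph{perturbation of $w$ at scale $b$} is the random vector
\[
v_e=w_e+b\ln X_e\qquad(e\in E),
\]
where the $X_e$ are independent exponential variables of mean one. With the \emph{rate} $p_e=e^{-w_e/b}$, we have
\begin{equation}\label{eq:tail}
\Pr[v_e>t]=\exp(-p_e e^{t/b}).
\end{equation}

\section{Private Release of Sparse Certificates}

This section contains the privacy argument. It makes no reference to optimization.

\begin{definition}[Certificate rule]
Let $y:\R^E\to\R^E$ be a Borel map with $y(v)\le v$. Call $B(v)=\{e:y_e(v)=v_e\}$ the \emph{basis} of $v$. The map is a \emph{certificate rule} if
\begin{equation}\label{eq:local}
v'\ge y(v)\ \text{ and }\ v'_{B(v)}=v_{B(v)}\quad\Longrightarrow\quad y(v')=y(v).
\end{equation}
It has \emph{size} $d$ if $|B(v)|\le d$ for almost every $v$. The \emph{certificate} of $v$ is the pair $(B(v),v_{B(v)})$.
\end{definition}

For example, let every coordinate of $y(v)$ equal $\min_e v_e$. This rule has size one, and the certificate is the lightest edge together with its weight.

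\begin{lemma}\label{lem:density}
Fix a certificate rule and a scale $b$. There are a measure $\mu$ on certificates $(B,u)$ and functions $t_e(B,u)>0$, none depending on $w$, such that the certificate of the perturbation of $w$ has $\mu$-density
\[
f_p(B,u)=\Big(\prod_{e\in B}p_e\Big)\exp\Big(-\sum_{e\in E}p_e\,t_e(B,u)\Big).
\]
In particular, $\int f_p\,d\mu=1$ for every positive vector $p$.
\end{lemma}

\begin{proof}
Suppose $v$ and $v'$ both have certificate $(B,u)$. Applying \eqref{eq:local} to their coordinatewise maximum, once from $v$ and once from $v'$, gives $y(v)=y(v')$. Call this common value $y^{B,u}$. By \eqref{eq:local} again, the vectors with certificate $(B,u)$ are exactly those in the box
\begin{equation}\label{eq:box}
\{v: v_B=u,\ \ v_e>y^{B,u}_e\text{ for all }e\notin B\}.
\end{equation}
The set of $u$ that occur with a given $B$ is Borel, and so is the map $u\mapsto y^{B,u}$. Indeed, both are obtained by setting the coordinates outside $B$ to an integer $N$ and letting $N\to\infty$.

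Put $t_e=\exp(y^{B,u}_e/b)$. On the certificates with basis $B$, let $d\mu=\prod_{e\in B}b^{-1}e^{u_e/b}\,du_e$. By \eqref{eq:tail}, a coordinate $e\in B$ has density $b^{-1}e^{u_e/b}\cdot p_e e^{-p_et_e}$ at $u_e$. A coordinate $e\notin B$ exceeds $y_e^{B,u}$ with probability $e^{-p_et_e}$. Independence and Fubini's theorem, applied to \eqref{eq:box}, give the formula. Finally, every positive $p$ is the rate vector of some $w$.
\end{proof}

We need one elementary estimate, proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:ineq}
Let $\alpha>1$, $p>0$ and $q=pe^h$ with $|h|\le1/(4\alpha)$. Then $r=\alpha p+(1-\alpha)q$ is positive, and $p^\alpha q^{1-\alpha}/r\le\exp(2\alpha(\alpha-1)h^2)$.
\end{lemma}

\begin{theorem}[Sparse certificates are private]\label{thm:cert}
Fix a certificate rule of size $d$, and let
\begin{equation}\label{eq:scale}
b=\frac1\eps\max\Big\{4\Lambda(d)\sqrt{\ln(1/\delta)},\ 12\Lambda(1)\ln(1/\delta)\Big\}.
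\end{equation}
Releasing the certificate of the perturbation of $w$ at scale $b$ is $(\eps,\delta)$-DP.
\end{theorem}

\begin{proof}
Let $w\sim w'$ have rates $p$ and $q$. Then $q_e=p_ee^{h_e}$ with $h=(w-w')/b$. Take
\[
\alpha=1+2\ln(1/\delta)/\eps\le3\ln(1/\delta)/\eps.
\]
By \eqref{eq:scale}, $|h_e|\le\Lambda(1)/b\le1/(4\alpha)$. Hence $r=\alpha p+(1-\alpha)q$ is positive by Lemma~\ref{lem:ineq}, and $f_r$ is a probability density. The exponent in Lemma~\ref{lem:density} is linear in the rates, so
\[
f_p^\alpha f_q^{1-\alpha}=f_r\cdot\prod_{e\in B}\frac{p_e^\alpha q_e^{1-\alpha}}{r_e}
\le f_r\cdot\exp\big(2\alpha(\alpha-1)\|h_B\|_2^2\big).
\]
Under $f_r$ we have $|B|\le d$ almost surely, and then $\|h_B\|_2\le\Lambda(d)/b$. Integrating gives
\[
D_\alpha(f_p\|f_q)\le 2\alpha\Lambda(d)^2/b^2\le3\eps/8 .
\]
Since $\ln(1/\delta)/(\alpha-1)=\eps/2$, the release is $(\eps,\delta)$-DP.
\end{proof}

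\section{Input Perturbation for Linear Optimization}

We analyze the following algorithm.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Algorithm 1: Input perturbation}\\
\textbf{Input:} a public polytope $K$, a bound $d$ on its constraint rank, and private weights $w$.
\begin{enumerate}
\item Let $v$ be the perturbation of $w$ at the scale $b$ in \eqref{eq:scale}.
\item Return a minimizer of $\ip vx$ over $x\in K$, found by any exact non-private solver.
\end{enumerate}}}
\end{center}

The minimizer is almost surely unique, and hence a vertex of $K$. The vector $v$ is not released.

\begin{theorem}[Main theorem]\label{thm:main}
Let $K\subseteq[0,1]^E$ have constraint rank at most $d$, and suppose $\|x\|_1\le k\le m$ on $K$. For every neighboring relation, Algorithm~1 is $(\eps,\delta)$-DP and has expected error at most $b\,k\ln(em/k)$.

Under the $\ell_\infty$ relation with $\delta\ge e^{-O(d)}$, this is $O(\kappa\,k\sqrt d\,\log(em/k))$.
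\end{theorem}

To construct a certificate, we lower the weights as far as possible without changing the optimal value. Define
\[
Y(v)=\{y\in\R^E: y\le v,\ \opt(y)\ge\opt(v)\}.
\]
This is a polyhedron containing $v$. It is bounded, because a positive point $x^\circ\in K$ gives $\ip{v-y}{x^\circ}\le\ip v{x^\circ}-\opt(v)$ while $v-y\ge0$. Fix an order on $E$, and let $y(v)$ be the lexicographically smallest point of $Y(v)$. This map is semialgebraic, hence Borel.

\begin{lemma}\label{lem:rule}
The map $y$ is a certificate rule of size $d$. Every minimizer of $\ip vx$ over $K$ is supported on $B(v)$.
\end{lemma}

\begin{proof}
Write $y=y(v)$ and $B=B(v)$.

\emph{Support.} If $x$ is a minimizer for $v$, then
\[
\opt(v)\le\opt(y)\le\ip yx\le\ip vx=\opt(v).
\]
So $\ip{v-y}{x}=0$, and $x$ vanishes outside $B$.

\emph{Property \eqref{eq:local}.} Let $v'\ge y$ and $v'_B=v_B$. With $x$ as above,
\[
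\opt(v')\le\ip{v'}x=\opt(v)\le\opt(y)\le\opt(v').
\]
Thus $\opt(v')=\opt(v)$ and $y\in Y(v')$. Suppose some $y'\in Y(v')$ is lexicographically smaller than $y$, and put $z=y+\eta(y'-y)$ for small $\eta>0$. On $B$ we have $z\le v$, since $y'_B\le v'_B=v_B$. Outside $B$ we have $z\le v$, since $y<v$ there. Concavity gives $\opt(z)\ge\opt(v)$. So $z\in Y(v)$ is lexicographically smaller than $y$, a contradiction.

\emph{Size.} Let $F$ be the face of $K$ on which $\ip y\cdot$ is minimal. For every $e$, some vertex of $F$ has $x_e>0$. Otherwise we could decrease $y_e$ slightly without changing $\opt(y)$, contradicting the choice of $y$. Hence $F$ contains a positive point, and $\dim F\ge m-d$.

The vectors that are constant as linear functions on $F$ form a subspace $N_F$ of dimension $m-\dim F\le d$, and $y\in N_F$. If $|B|>d$, then $v_B=y_B$ lies in the projection of $N_F$ to $\R^B$, which is a proper subspace. There are finitely many pairs $(F,B)$, so such vectors $v$ form a null set.
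\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rule}, the output is almost surely the unique minimizer of $\ip{v_B}{x_B}$ among the points of $K$ supported on $B=B(v)$. It is therefore a function of the certificate. Privacy follows from Theorem~\ref{thm:cert} by post-processing.

For the error, write $v=w-bG$ with $G_e=-\ln X_e$. Let $x$ be the output, and fix $x^*$ optimal for $w$. From $\ip vx\le\ip v{x^*}$ we get
\[
\ip wx-\opt(w)\le b\ip Gx-b\ip G{x^*}.
\]
Jensen's inequality gives $\E G_e\ge0$, so $\E\ip G{x^*}\ge0$. For $t=\ln(m/k)\ge0$ we have $\ip Gx\le kt+\sum_e(G_e-t)_+$. Since $\Pr[G_e>s]\le e^{-s}$, each term of the sum has mean at most $e^{-t}=k/m$. Thus $\E\ip Gx\le k\ln(em/k)$.
\end{proof}

\section{Matchings, Arborescences and Paths}

It remains to bound the constraint rank. We use the following classical facts; see also~\cite[Chapters 25 and 41]{Sch03}. Here $E(u)$ denotes the edges at a vertex $u$, and $E[W]$ the edges inside a vertex set $W$.
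\begin{itemize}
\item The matching polytope is defined by $x\ge0$, by $x(E(u))\le1$ for all $u$, and by $x(E[W])\le(|W|-1)/2$ for all $W$ of odd size~\cite{Edm65}.
\item For every integer objective, the dual of this linear program has an optimal solution in which the odd sets with positive multipliers form a laminar family~\cite{CM78}.
\item For two matroids with rank functions $r_1,r_2$, the polytope of common independent sets is defined by $x\ge0$ and $x(A)\le r_i(A)$ for all $A\subseteq E$ and $i=1,2$~\cite{Edm70}.
\end{itemize}

\begin{lemma}\label{lem:matching}
The matching polytope of a graph with matching number $\nu$ has constraint rank at most $3\nu$.
\end{lemma}

\begin{proof}
Let $x$ be a positive point in the relative interior of a face $F$. Note that $x(E)\le\nu$. The objectives maximized on all of $F$ form a rational polyhedral cone $C$ of dimension $m-\dim F$.

Take a rational $c\in C$ and a laminar optimal dual for it. By complementary slackness with the positive point $x$, the vector $c$ is a combination of the indicators of sets $E(u)$ and $E[W]$. All the corresponding constraints are tight at $x$, and the sets $W$ are laminar.

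At most $2\nu$ vertices are tight, since $\sum_u x(E(u))\le2\nu$. For $W$ in the laminar family, let $E_W$ consist of the edges for which $W$ is the smallest member containing both endpoints. These sets are disjoint, and each $E[W]$ is a union of them. Each $x(E_W)$ is an integer, being $x(E[W])$ minus the same quantities for the children of $W$. As $x$ is positive, at most $\nu$ of the sets $E_W$ are nonempty.

The rational points of $C$ therefore lie in a finite union of subspaces of dimension at most $3\nu$. They are dense in $C$, so $\dim C\le3\nu$.
\end{proof}

\begin{lemma}\label{lem:matroid}
If the largest common independent set of two matroids has size $\nu$, their intersection polytope has constraint rank at most $2\nu$.
\end{lemma}

\begin{proof}
Let $x$ be a positive point, and fix $i\in\{1,2\}$. By submodularity, the tight sets, those with $x(A)=r_i(A)$, are closed under union and intersection. Take a maximal chain $\emptyset=C_0\subsetneq\dots\subsetneq C_t$ of tight sets.

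If $A$ is tight, then so are $A\cup C_t$ and $C_{j-1}\cup(A\cap C_j)$. By maximality, $A$ is a union of blocks $C_j\setminus C_{j-1}$. The tight constraints for $r_i$ thus have rank at most $t$. Each block has positive integer $x$-weight, so $t\le x(E)\le\nu$.
\end{proof}

\begin{corollary}\label{cor:upper}
Under the $\ell_\infty$ relation, Algorithm~1 gives polynomial-time $(\eps,\delta)$-DP algorithms with the following expected errors.
\begin{enumerate}
\item For $m\ge2n$ and $\delta\ge e^{-n}$, the error is $O(\kappa n^{3/2}\log(m/n))$ for MWPM, for minimum-weight spanning arborescence, and for a shortest $s$--$t$ path in a digraph with nonnegative weights.
\item For $\delta\ge e^{-\nu}$, the error is $O(\kappa\nu^{3/2}\log(em/\nu))$ for maximum-weight matching, and for an optimal common independent set or common base of two matroids given by independence oracles.
\end{enumerate}
\end{corollary}

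\begin{proof}
First delete the edges that lie in no feasible solution. Perfect matchings and common bases then form faces of the polytopes in Lemmas~\ref{lem:matching} and~\ref{lem:matroid}, so they inherit the rank bounds. Arborescences with a given root are common bases of a graphic matroid and a partition matroid.

For paths, use the polytope of unit $s$--$t$ flows in which every vertex has inflow at most one. It is integral and has constraint rank at most $2n$. Each of its vertices has at most $n$ arcs and contains an $s$--$t$ path, which we return. Discarding the other arcs cannot increase the true weight.

In each case Theorem~\ref{thm:main} applies.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the relation is $\ell_\infty$. Call $(\eps,\delta)$ \emph{admissible for $k$} if
\[
e^{-k/256}\le\delta\le\min\{\eps^4,e^{-16}\}.
\]

\subsection{Tracing Attack}

Fix admissible parameters and a set $T\subseteq E$. Put
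\[
\ell=\tfrac14\ln(1/\delta),\quad a=\lfloor\ell/\eps\rfloor,\quad c=16\sqrt{\ell/k},\quad\theta=\operatorname{artanh}c,\quad R=a/\theta .
\]
Then $\ell\ge4$, $c\le\frac12$ and $\theta\le2c\le1$. It follows that $a\le R$ and $R\ge\kappa\sqrt k/128$.

\paragraph{Encoding}
For each $e\in T$ independently, draw an even integer $z_e$ with probability proportional to $e^{-\theta|z_e|}$, and an independent uniform sign $s_e$. Set $w_e=a(z_e+s_e)$. Outside $T$, all three vectors are zero.

The odd integer $w_e/a$ takes the value $j$ with probability proportional to $e^{-\theta|j|}$. Comparing the two possible values of $s_e$ gives
\begin{equation}\label{eq:post}
\E[s_e\mid w]=c\,\sgn(w_e).
\end{equation}
We may write $|w_e|=a(2\lfloor Z_e/(2\theta)\rfloor+1)$, where the $Z_e$ are independent exponentials of mean one, independent of the signs of $w$. Consequently,
\begin{equation}\label{eq:size}
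\big||w_e|-RZ_e\big|\le R\qquad\text{and}\qquad|w_e|\ge RZ_e/2 .
\end{equation}

\begin{lemma}\label{lem:trace}
Suppose an $(\eps,\delta)$-DP algorithm outputs $g\in\{-1,0,1\}^T$ with at most $k$ nonzero entries. On the random input $w$, the correlation $Q=\sum_{e\in T}g_e\sgn(w_e)$ satisfies $\E Q\le k/3$.
\end{lemma}

\begin{proof}
Consider the test $\ip sg\ge ck/8$. On input $az$, the output is independent of $s$. By Hoeffding's inequality, the test then passes with probability at most $\exp(-c^2k/128)=e^{-2\ell}$.

We have $\|w-az\|_\infty=a$, $\delta=e^{-4\ell}$ and $1/\eps\le e^\ell$. Apply group privacy for each fixed $(z,s)$. On input $w$, the test passes with probability at most
\[
e^\ell e^{-2\ell}+ae^\ell\delta\le e^{-\ell}+\ell e^{-2\ell}\le2e^{-\ell}.
\]

Now condition on $w$ and on the output for $w$. The signs $s_e$ remain independent, and by \eqref{eq:post} the mean of $\ip sg$ is $cQ$. If $Q\ge k/4$, Hoeffding's inequality shows that the test passes with probability at least $1-e^{-2\ell}$. Hence
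\[
\Pr[Q\ge k/4]\le\frac{2e^{-\ell}}{1-e^{-2\ell}}\le\frac1{12}.
\]
As $Q\le k$, we get $\E Q\le k/4+k/12=k/3$.
\end{proof}

\subsection{Lower Bounds for General Topologies}

A family $\cS$ of solutions \emph{shatters} $T$ if every subset of $T$ equals $S\cap T$ for some $S\in\cS$.

\begin{theorem}\label{thm:shatter}
Suppose $\cS$ shatters a set of $k$ edges and $(\eps,\delta)$ is admissible for $k$. Every $(\eps,\delta)$-DP algorithm for $\cS$ has expected error $\Omega(\kappa k^{3/2})$ on some input.
\end{theorem}

\begin{proof}
Use the encoding on the shattered set $T$. For the output $S$ and $e\in T$, put $g_e=-1$ if $e\in S$, and $g_e=1$ otherwise. An optimal solution contains exactly the negative edges of $T$. So the error is the sum of $|w_e|$ over the $e\in T$ with $g_e\ne\sgn(w_e)$.

There are $(k-Q)/2$ such edges, which is at least $k/3$ in expectation by Lemma~\ref{lem:trace}. By \eqref{eq:size}, in expectation at most $k/6$ edges of $T$ have $|w_e|<R/12$. The expected error is therefore at least $kR/72$.
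\end{proof}

\begin{corollary}\label{cor:every}
Consider maximum-weight matching on any graph, or maximum-weight common independent set of any two matroids. If $(\eps,\delta)$ is admissible for $\nu$, every $(\eps,\delta)$-DP algorithm has worst-case expected error $\Omega(\kappa\nu^{3/2})$. Thus Algorithm~1 is optimal up to a factor $O(\log(em/\nu))$.
\end{corollary}

\begin{proof}
Subsets of solutions are solutions, so a solution of size $\nu$ is shattered.
\end{proof}

On $\nu$ coordinates, the unit $\ell_p$ ball contains the cube of radius $\nu^{-1/p}$. Rescaling gives the lower bound $\Omega(\kappa\nu^{3/2-1/p})$ under the $\ell_p$ relation. For every $p\ge2$, Theorem~\ref{thm:main} matches this up to logarithmic factors.

\subsection{Tight Lower Bounds on Worst-Case Topologies}

To gain the last logarithm we use an inequality of Barvinok and Samorodnitsky. Its short proof is recalled in Appendix~\ref{app:bs}.

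\begin{lemma}[\cite{BS07}]\label{lem:bs}
Let the variables $\Gamma_e$ be independent with $\Pr[\Gamma_e>t]=1/(1+e^t)$. For every nonempty family $\cS$ of subsets of $E$, we have $\E\max_{S\in\cS}\Gamma(S)\ge\ln|\cS|$.
\end{lemma}

\begin{theorem}\label{thm:dense}
Suppose all solutions in $\cS$ have $k$ edges and $(\eps,\delta)$ is admissible for $k$. Every $(\eps,\delta)$-DP algorithm for $\cS$ has, on some input, expected error at least
\[
\frac{\kappa\sqrt k}{128}\Big(\ln|\cS|-\frac23k\ln\frac mk-4k\Big).
\]
\end{theorem}

\begin{proof}
Use the encoding on $T=E$, and let $q=m/k$. Apply Lemma~\ref{lem:trace} with $g$ equal to minus the indicator of the output $S$. It shows that $S$ has at most $2k/3$ negative edges in expectation. By \eqref{eq:size}, $|w_e|\le R(1+\ln q+(Z_e-\ln q)_+)$, and $\E(Z_e-\ln q)_+=1/q$. Hence
\[
\E[-w(S)]\le R\big(\tfrac23k(1+\ln q)+m/q\big)\le Rk\big(\tfrac23\ln q+2\big).
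\]

For the optimum, \eqref{eq:size} gives $-w_e/R\ge L_e-1$, where $L_e=-\sgn(w_e)Z_e$ is standard Laplace. The tail $\Pr[L_e+1>t]$ equals $\frac12e^{1-t}$ for $t\ge1$, and $1-\frac12e^{t-1}$ for $t<1$. In both cases it is at least $1/(1+e^t)$. So $-w_e/R$ stochastically dominates $\Gamma_e-2$, and Lemma~\ref{lem:bs} yields
\[
\E[-\opt(w)]\ge R(\ln|\cS|-2k).
\]
Subtract the two bounds and use $R\ge\kappa\sqrt k/128$. If the bracket in the statement is negative, there is nothing to prove.
\end{proof}

\begin{corollary}\label{cor:worst}
Let $e^{-n/2000}\le\delta\le\min\{\eps^4,e^{-16}\}$. The worst-case expected error of every $(\eps,\delta)$-DP algorithm is
\begin{enumerate}
\item $\Omega(\kappa n^{3/2}\log q)$ for MWPM on $n/(2q)$ disjoint copies of $K_{q,q}$, for any $q\ge2$;
\item $\Omega(\kappa n^{3/2}\log n)$ for MST on the complete graph and for arborescences on the complete digraph, for large $n$.
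\end{enumerate}
\end{corollary}

\begin{proof}
For MWPM we have $k=n/2$, $m=kq$ and $\ln|\cS|=(k/q)\ln q!\ge k(\ln q-1)$. The bracket in Theorem~\ref{thm:dense} is at least $k(\frac13\ln q-5)$, which suffices when $\ln q\ge30$.

For smaller $q$, choose $\lfloor q/2\rfloor$ vertex-disjoint $4$-cycles in each copy, and one edge from each cycle. This gives at least $n/6$ edges, and they are shattered. Theorem~\ref{thm:shatter} then applies.

For spanning trees and rooted arborescences, apply Theorem~\ref{thm:dense} with $k=n-1$, $m/k\le n$ and $|\cS|=n^{n-2}$.
\end{proof}

Corollaries~\ref{cor:upper} and~\ref{cor:worst} together prove Theorem~\ref{thm:intro}.

\section{Conclusion and Future Work}

We showed that input perturbation pays, in privacy, only for the edges recorded in a canonical certificate of optimality. This gives the optimal worst-case error for perfect matchings and arborescences under the $\ell_\infty$ relation. It is within one logarithm of optimal for maximum-weight matching on every graph.

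Two questions remain open. First, the constraint rank can far exceed the size of a solution. We do not know whether every family of $k$-edge solutions admits some $(\eps,\delta)$-DP algorithm with error $\tilde O(k^{3/2}/\eps)$; Hamiltonian cycles are a natural test case. Second, our bound for MWPM is not tight on every topology. A single even cycle, for example, has only two perfect matchings. It would be interesting to determine the error for each graph.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:ineq}}\label{app:ineq}

Put $\lambda=\alpha-1$ and $x=\lambda(e^h-1)$. Since $|h|\le1/4$, we have $|e^h-1|\le1.3|h|$ and $e^h-1-h\le h^2$. In particular, $|x|\le1.3\lambda|h|<1/2$, so $r=p(1-x)>0$. Using $-\ln(1-x)\le x+x^2$ for $|x|\le1/2$, we obtain
\[
\ln\frac{p^\alpha q^{1-\alpha}}r=-\lambda h-\ln(1-x)
\le\lambda(e^h-1-h)+x^2
\le\lambda h^2+2\lambda^2h^2
\le2\alpha\lambda h^2 .
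\]
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:bs}}\label{app:bs}

We use induction on $|E|$; the case $E=\emptyset$ is trivial. Integrating the tail gives $\E(\Gamma_e-t)_+=\ln(1+e^{-t})$. Hence $\E\max\{u_0,\Gamma_e+u_1\}=\ln(e^{u_0}+e^{u_1})$ for all real $u_0,u_1$.

Fix an edge $e$. Let $\cS_0$ consist of the solutions avoiding $e$. Let $\cS_1$ consist of the other solutions, with $e$ removed. If one of these families is empty, the claim follows from the induction hypothesis and $\E\Gamma_e=0$. Otherwise, put $M_i=\max_{S\in\cS_i}\Gamma(S)$. The pair $(M_0,M_1)$ is independent of $\Gamma_e$. Jensen's inequality and the induction hypothesis give
\[
\E\max\{M_0,\Gamma_e+M_1\}\ge\E\max\{\ln|\cS_0|,\ \Gamma_e+\ln|\cS_1|\}=\ln|\cS| .
\]
\hfill$\square$

\end{document}
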